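# THH(THC(R)) acts on THH(R): a short proof, without the twist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Kriz, Somberg and Zou proved that THH(THC(R)) is a genuine circle-equivariant twisted associative algebra acting on THH(R). We give a short proof that uses no operads and no form of Deligne's conjecture, and we show that the twist can be removed. The tensor powers of a cofibrant resolution of R form a strictly associative, non-unital monoidal category. We take its cyclic nerve and restore the unit by passing to an endomorphism ring. An appendix shows that the separate calculation for R = H𝔽ₚ in the same paper does not hold as stated.

## 1. The theorem

Let $\mathbb T$ be the circle group and $\mathcal F$ the family of its finite subgroups. All $\mathbb T$-spectra are genuine, that is, indexed on a complete universe. An *$\mathcal F$-equivalence* is a map inducing an isomorphism on $\pi_*^{C_n}$ for every $n\ge 1$.

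The cyclic nerve defines a $\mathbb T$-spectrum $THH(R)$ [ABGHLM]. As in [HKSZ, §3], we fix its homotopy type at the full circle by putting
$$THH(R)_{\mathbb T}=F(E\mathcal F_+,THH(R))\qquad\text{(derived).}$$
As usual, $THC(R)$ is the derived endomorphism ring of $R$ as an $R$-bimodule.

**Theorem.** *Let $R$ be an associative $S$-algebra. There are a natural $\mathbb T$-equivariant associative $S$-algebra $H(R)$ and a $\mathbb T$-equivariant left $H(R)$-module $N(R)$, with equivalences of genuine $\mathbb T$-spectra*
$$H(R)\simeq THH(THC(R))_{\mathbb T},\qquad N(R)\simeq THH(R)_{\mathbb T}.$$
*The product and the action are strictly associative, unital and equivariant.*

No connectivity or finiteness is assumed. Since $THC$ is not a functor of ring maps, "natural" means what it does for the construction in [HKSZ]: the construction is canonical and functorial in isomorphisms.

This contains the main theorem of Hu, Kriz, Somberg and Zou [HKSZ, Theorem 1], which gives the same conclusion with a *twisted* algebra and module. A twisted structure is an equivariant family of products and actions, indexed by $t\in\mathbb T$, with a common unit. Ours is the case of a constant family. In their notation, one restricts along the equivariant operad map $\widetilde{\mathcal M}\to\mathcal M$, $(x,t)\mapsto x$.

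### Previous results

- The proof in [HKSZ] constructs an action of the cactus operad on $THC(R)$. It then builds and compares new models of $THH$, made from configurations of points and intervals on a circle. The twist comes from a choice of base point when intervals are contracted.
- For spectra with circle action, without the genuine structure, an untwisted action is known. Horel [Ho] constructs a Kontsevich–Soibelman structure on $(THC,THH)$ using factorization homology and the Swiss-cheese theorem.
- The simplest earlier argument I know is Iwanari's [Iw], also without the genuine structure. He uses Lurie's adjunction between $E_2$-algebras and monoidal presentable ∞-categories to obtain a categorical action, and applies a symmetric monoidal Hochschild homology functor.
- Rezchikov [Re] has recently constructed genuine $C_p$-equivariant cap products.

### What is new

The statement is at once genuine, strict and untwisted. The proof never constructs an $E_2$-structure and needs no ∞-operads or rectification of coherent algebras. Associativity comes directly from the associativity of $\wedge_R$.

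Several ingredients have precedents. Kock and Toën [KT] use the monoidal category of objects equivalent to the unit, and Shoikhet [Sh] uses monoidal resolutions to adapt their idea to dg categories. Applying a monoidal $THH$ to a categorical action is Iwanari's strategy. Lind and Malkiewich [LM] use the fibrancy of $S$-modules as we do. The last step imitates the classical multiplier algebra.

## 2. Standard facts

We use four foundational facts. None concerns Hochschild cohomology.

**(F1) $S$-modules** [EKMM, III.3.8 and VII.4; MM, Chapter I]. The category of $S$-modules is a symmetric monoidal model category. Modules over an $S$-algebra form a model category enriched over it, in which every object is fibrant. Smashing over $R$ with a cofibrant $R$-module preserves weak equivalences. The comparison functor $\mathbb N^{\#}$ from $S$-modules to orthogonal spectra is lax symmetric monoidal and preserves homotopy groups.

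**(F2) Invariance of $THH$.** A *spectral category* is a small category enriched in orthogonal spectra. Its cyclic nerve $N^{cy}\mathcal C$ is the realization of the cyclic spectrum
$$[k]\mapsto\bigvee_{c_0,\dots,c_k}\mathcal C(c_1,c_0)\wedge\mathcal C(c_2,c_1)\wedge\dots\wedge\mathcal C(c_0,c_k).$$
By definition $THH(\mathcal C)=N^{cy}(\mathcal C^c)$, where $\mathcal C^c\to\mathcal C$ is a functorial pointwise cofibrant replacement.

A *DK-equivalence* is a spectral functor that is a stable equivalence on mapping spectra and essentially surjective on homotopy categories. It induces an $\mathcal F$-equivalence on $THH$. Indeed, it induces an underlying equivalence [BM, Theorem 5.9], and $THH$ is cyclotomic [Ma, Theorem 4.6].

**(F3) Flat spectra** [DMPSW, §§2, 4; St; BDS]. Let $\mathbf O(V,-)$ be the free orthogonal spectrum at level $V$. A *flat cofibration* is a retract of a relative cell complex with cells $\mathbf O(V,-)/G\wedge(D^k,\partial D^k)_+$, for closed subgroups $G\le O(V)$. A spectrum $X$ is *flat* if $*\to X$ is a flat cofibration.

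Cofibrant spectra are flat, and so are smash products of flat spectra. Smashing with a flat spectrum preserves stable equivalences. A stable equivalence $X\to Y$ of flat spectra induces a genuine $C_n$-equivalence $X^{\wedge n}\to Y^{\wedge n}$. For convenience, Appendix A checks this last statement in the cases we use.

**(F4) Equivariant modules** [MM, III.7 and IV.1]. Modules over an orthogonal ring $\mathbb T$-spectrum $B$ form a model category with the underlying equivalences and fibrations. The function $\mathbb T$-spectrum $F_B(X,Y)$ is homotopy invariant for cofibrant $X$ and fibrant $Y$. The monoidal Quillen equivalence $\mathbb N$ takes cofibrant orthogonal ring and module $\mathbb T$-spectra to equivalent equivariant $S$-algebras and modules.

By (F4), it suffices to construct $H(R)$ and $N(R)$ in orthogonal $\mathbb T$-spectra. All replacements below are functorial.

## 3. Proof of the theorem

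### Step 1. A strict action of categories

Replace $R$ by a cell $S$-algebra. Let $\varepsilon\colon P\to R$ be a cofibrant replacement of $R$ as a bimodule, and let $S^c\to S$ be a cofibrant replacement of $S$-modules. Define bimodules $P_n$ and right modules $X_n$ by
$$P_n=P\wedge_R\dots\wedge_RP\quad(n\ge1\text{ factors}),\qquad X_0=S^c\wedge R,\qquad X_n=X_0\wedge_RP_n .$$
Define spectral categories $\mathcal C$, with objects $1,2,\dots$, and $\mathcal D$, with objects $0,1,\dots$, by
$$\mathcal C(m,n)=\mathbb N^{\#}F_{R\wedge R^{op}}(P_m,P_n),\qquad \mathcal D(m,n)=\mathbb N^{\#}F_R(X_m,X_n).$$
The rule $(f,g)\mapsto g\wedge_Rf$ defines spectral functors
$$\mathcal C\wedge\mathcal C\to\mathcal C,\qquad \mathcal C\wedge\mathcal D\to\mathcal D, \tag{1}$$
given on objects by addition. By coherence for $\wedge_R$, they are a strictly associative product and a strictly associative left action. There is no unit object.

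**Lemma 1.** *Regard rings as one-object categories. Then $\mathcal C(1,1)$ is a model of $THC(R)$, and $\mathcal D(0,0)$ is a model of $R$. Their inclusions into $\mathcal C$ and $\mathcal D$ are DK-equivalences. Multiplication by the object $1$, on either side of $\mathcal C$ or on $\mathcal D$, is a DK-equivalence.*

*Proof.* We first recall why $R\wedge-$ preserves cofibrations of $S$-modules. By the pushout-product axiom, this holds for any algebra $B$ whose unit is a cofibration of $S$-modules. Attaching to $B$ the free algebra cell on a cofibration $i$ is a composite of pushouts of the maps $i^{\square k}\wedge B^{\wedge(k+1)}$ [SS, proof of Lemma 6.2]. So, by induction over the cells, the unit of $R$ is a cofibration.

Let $B$ be $R$ or $S$. The generating cofibrations of $(B,R)$-bimodules have the form $B\wedge i\wedge R$, and
$$(B\wedge i\wedge R)\,\square_R\,(R\wedge j\wedge R)\cong B\wedge\big((i\,\square\, j)\wedge R\big)\wedge R$$
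is again a cofibration. Hence, if $X$ is a cofibrant $(B,R)$-bimodule, so is $X\wedge_RP$. Such an $X$ is also cofibrant as a right $R$-module, so by (F1) the map $\varepsilon_X\colon X\wedge_RP\to X$ is a weak equivalence. Symmetrically, $P\wedge_RX\to X$ is a weak equivalence when $B=R$.

Thus every $P_n$ and $X_n$ is cofibrant, fibrant and equivalent to $R$. All mapping spectra in $\mathcal C$ and $\mathcal D$ are therefore derived, and in each category all objects are equivalent. This proves the first two assertions, the equivalence $R\to F_R(X_0,X_0)$ being left multiplication.

For the last assertion, let $X,Y$ be two objects of either category. By naturality of $\varepsilon$, the composite
$$F(X,Y)\xrightarrow{\ -\wedge_RP\ }F(X\wedge_RP,\,Y\wedge_RP)\xrightarrow{\ (\varepsilon_Y)_*\ }F(X\wedge_RP,\,Y)$$
is $\varepsilon_X^*$. Both $(\varepsilon_Y)_*$ and $\varepsilon_X^*$ are equivalences, so the first map is one too. The same argument applies to $P\wedge_R-$. ∎

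### Step 2. A multiplicative model of THH

Realization commutes with smash products, so there is an isomorphism of $\mathbb T$-spectra
$$N^{cy}\mathcal A\wedge N^{cy}\mathcal B\cong N^{cy}(\mathcal A\wedge\mathcal B),$$
which makes $N^{cy}$ a monoidal functor. An arbitrary cofibrant replacement would destroy (1), so we use a bar resolution instead.

**Lemma 2.** *There is a lax monoidal functor $T$ from spectral categories to orthogonal $\mathbb T$-spectra that is naturally $\mathcal F$-equivalent to $THH$.*

*Proof.* Let $U$ send an orthogonal spectrum $X$ to the symmetric sequence of unbased simplicial sets $m\mapsto\operatorname{Sing}X(\mathbb R^m)$. Its left adjoint
$$LK=\bigvee_m\mathbf O(\mathbb R^m,-)\wedge_{\Sigma_m}|K_m|_+$$
is strong symmetric monoidal for Day convolution, and takes injections to flat cofibrations. Hence the bar resolution
$$QX=\big|\,[j]\mapsto(LU)^{j+1}X\,\big|$$
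is a lax symmetric monoidal functor.

Its $j$-th term is $LK_j$, where $K_j=(UL)^jUX$. All degeneracies, and all faces but $d_0$, come from maps between the $K_j$. The simplicial identities for these maps make the latching maps of $K_\bullet$ injective. So $QX$ is flat and $LUX\to QX$ is a flat cofibration. The augmentation $QX\to X$ is a level equivalence, because the resolution has an extra degeneracy after applying $U$.

Apply $Q$ to mapping spectra and put $T(\mathcal A)=N^{cy}(Q\mathcal A)$. This functor is lax monoidal because $Q$ is lax *symmetric* monoidal. We claim that the natural maps
$$T(\mathcal A)\longleftarrow N^{cy}(Q\mathcal A^c)\longrightarrow N^{cy}(\mathcal A^c)=THH(\mathcal A)$$
are $\mathcal F$-equivalences.

Both are induced by pointwise equivalences between categories with the same objects and flat mapping spectra. The units of these categories are flat cofibrations. For $Q\mathcal A$ this holds because $S\to LU\mathcal A(c,c)$ is $L$ applied to the inclusion of a vertex.

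Fix $n$ and pass to the $n$-fold edgewise subdivision. In each simplicial degree it is a wedge of $C_n$-spectra
$$C_{n+}\wedge_{C_d}Y^{\wedge d},$$
one for each orbit of cycles of objects. Here $C_d$ is the stabilizer of the cycle and $Y$ is a smash product of mapping spectra. By (F3), both maps are degreewise $C_n$-equivalences. The degeneracies insert smash powers of units, so they are equivariant $h$-cofibrations. The realizations are therefore $C_n$-equivalences. ∎

### Step 3. Restoring the unit

**Lemma 3.** *Let $A$ be a non-unital orthogonal ring $\mathbb T$-spectrum and $M$ a left $A$-module. Let $e\colon S\to A$ be a $\mathbb T$-map such that multiplication by $e$, on either side of $A$ and on $M$, is an $\mathcal F$-equivalence. Then there are a unital ring $\mathbb T$-spectrum $H$ and a unital left $H$-module $N$ with equivalences*
$$H\simeq F(E\mathcal F_+,A),\qquad N\simeq F(E\mathcal F_+,M)\qquad\text{(derived).}$$

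*Proof.* Let $B=S\vee A$ be the unitalization. For a left $B$-module $X$, let $\widehat X$ be a cofibrant replacement of $X\wedge E\mathcal F_+$. Take fibrant replacements $\widehat A\to W$ and $M\to M^f$ by trivial cofibrations of $B$-modules, and put
$$H=F_B(W,W)^{op},\qquad N=F_B(W,M^f).$$
Composition makes $H$ a unital ring $\mathbb T$-spectrum and $N$ a unital left $H$-module.

Let $Y$ be $W$ or $M^f$. In either case $e$ acts on $Y$ by an $\mathcal F$-equivalence. The functor $h(X)=F_B(\widehat X,Y)$ takes $\mathcal F$-equivalences to genuine equivalences, and
$$h(A)\simeq F_B(W,Y),\qquad h(B)\simeq F(E\mathcal F_+,Y).$$
Consider the inclusion $i\colon A\to B$ and the map $r\colon B\to A$, $b\mapsto be$. Both are maps of left $B$-modules.

- The composite $ri$ is right multiplication by $e$ on $A$. So $h(ri)$ is an equivalence.
- The map $h(ir)$ is the action of $e$ on $F(E\mathcal F_+,Y)$. So it is also an equivalence.

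It follows that $h(i)\colon h(B)\to h(A)$ is an equivalence. Since $W$ is $\mathcal F$-equivalent to $A$, the two choices of $Y$ give the two claims. ∎

### Conclusion

Put $A=T(\mathcal C)$ and $M=T(\mathcal D)$. By (1) and Lemma 2, $A$ is a non-unital ring $\mathbb T$-spectrum and $M$ is a left $A$-module. By Lemmas 1 and 2 and (F2), they are $\mathcal F$-equivalent to $THH(THC(R))$ and $THH(R)$.

The object $1$ is a spectral functor from the unit category $S$ to $\mathcal C$. It gives a $\mathbb T$-map $e\colon S\to T(S)\to A$. Multiplication by $e$ is $T$ applied to multiplication by the object $1$, so it is an $\mathcal F$-equivalence by the same results. Lemma 3 now gives $H(R)$ and $N(R)$. Every step is functorial in isomorphisms of $R$. This proves the theorem. ∎

**Remark.** The operations are the expected ones. On $0$-simplices the product is $\wedge_R$, the cup product. An endomorphism $z$ of $P$ acts on a cyclic chain by
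$$(g_0,\dots,g_k)\mapsto(g_0\wedge_Rz,\ g_1\wedge_R1,\ \dots,\ g_k\wedge_R1),$$
which is the cap product. The equivalence $h(i)$ is $y\mapsto(a\mapsto ay)$, so Step 3 does not change the product or the action in the homotopy category.

## Appendix A. The smash-power statement in (F3)

This statement goes back to Stolz [St]; see also [BDS, §3.2]. We use it only for cofibrant spectra and for smash products of spectra $QX$. Here is a direct check for those.

For an orthogonal $C_n$-spectrum $Z$, put $(\Phi_nZ)(V)=Z(V^{\oplus n})^{C_n}$. This computes geometric fixed points, and the functors $\Phi_d$ for $d\mid n$ jointly detect $C_n$-equivalences [Sc, §3.3]. It therefore suffices to show that the natural diagonal
$$\delta\colon Y\to\Phi_n(Y^{\wedge n})$$
is a stable equivalence for all $n$ and all $Y$ in question. For cofibrant $Y$ this is the diagonal equivalence of [HHR, Proposition B.209].

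Let $Y=LK$. The spectrum $Y^{\wedge n}$ is a wedge indexed by tuples $(m_1,\dots,m_n)$, and only constant tuples $(m,\dots,m)$ contribute fixed points. The group $\Sigma_m^n$ acts freely on $\mathbf O(\mathbb R^{mn},V^{\oplus n})$ away from the base point. All sections of $\Sigma_m\wr C_n\to C_n$ are conjugate, and the centralizer in $\Sigma_m^n$ of the standard section is the diagonal $\Sigma_m$. Hence
$$\Phi_n(Y^{\wedge n})(V)=\bigvee_m\big(\mathbf O(\mathbb R^m,V)\wedge J_m(V)_+\big)\wedge_{\Sigma_m}|K_m|_+. \tag{2}$$
Here $J_m(V)$ is the space of equivariant isometric embeddings $\mathbb R^m\otimes\bar\rho\to V\otimes\bar\rho$, where $\bar\rho$ is the reduced regular representation. It is a product of Stiefel manifolds and is $(\dim V-m-1)$-connected.

Forgetting $J_m(V)$ is left inverse to $\delta$. On the $m$-th summand it is a map of Thom spaces of rank $\dim V-m$, so it is $2(\dim V-m)$-connected for large $V$. Thus $\delta$ is a stable equivalence.

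Finally, a smash product of spectra $QX$ is the realization of a simplicial spectrum with terms of the form $LK$ and degeneracies induced by injections. Smash powers and $\Phi_n$ commute with realization, and (2) takes injections to levelwise cofibrations. So the result passes to the realization. ∎

## Appendix B. The calculation for 𝔽ₚ

This appendix is independent of the theorem. Write $TR^r=THH^{C_{p^{r-1}}}$ and $Z=THC(\mathbb F_p)$, and identify discrete rings with their Eilenberg–Mac Lane spectra. Theorem 2 of [HKSZ] asserts that
$$\pi_*TR^r(Z)=F(H\mathbb Z/p^r,H\mathbb Z/p^r)_*[y]\otimes\Gamma_{\mathbb Z/p^r}(\rho),\qquad |\rho|=-2,$$
and gives a formula for $\pi_*TR(Z)$ in which $\rho$ has infinite order. The next result shows that the first formula fails for $r\ge3$ and that the second fails as well.

**Proposition.** *The group $\pi_{-2}TR^r(Z)$ is killed by $p^2$ for every $r$. The group $\pi_{-2}TR(Z)$ is killed by $p^4$.*

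*Proof.* **(a) The ring $Z$.** As an $\mathbb F_p$-algebra, $\mathbb F_p\wedge\mathbb F_p\simeq\mathbb F_p\wedge\Omega^2S^3_+$ [KN]. So $Z$ is the endomorphism ring of the trivial module, which is the cochain algebra $C^*(\Omega S^3;\mathbb F_p)$.

Model $\Omega S^3$ by the James monoid on $\Delta^2/\partial\Delta^2$. Its normalized chains form a dg bialgebra in which the $2$-cell $u$ is a primitive cycle. The inclusion of $\mathbb F_p[u]$ is a quasi-isomorphism of dg bialgebras, by the Bott–Samelson theorem. Dualizing gives an equivalence of associative algebras
$$Z\simeq\Gamma_{\mathbb F_p}(\rho)=\bigotimes_{i\ge0}\mathbb F_p[x_i]/x_i^p,\qquad |x_i|=-2p^i.$$
Let $B_i=S[x_i]/x_i^p$ be the truncated tensor algebra on $S^{-2p^i}$, and put $E=THH(\mathbb F_p)$. Then $THH(Z)\simeq E\wedge\bigwedge_iTHH(B_i)$.

Give $x_i$ weight $p^i$. This splits $THH(Z)$ as $\bigvee_{w\ge0}X(w)$, with $X(0)=E$ and each $X(w)$ bounded below. The cyclotomic structure gives $\Phi^{C_p}X(w)\simeq X(w/p)$, read as $0$ if $p\nmid w$.

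**(b) For $w>0$, multiplication by $p$ on $X(w)$ is null as a map of Borel $\mathbb T$-spectra.** It suffices to prove this for the part of $E\wedge THH(B_i)$ of degree $j>0$ in $x_i$. The spectrum $E$ is equivariantly an algebra over $\mathbb Z_p$ with trivial action [NS, §IV.4]. So this part is an even shift of $E\otimes_{\mathbb Z_p}C(j)$, where $C(j)$ is the weight $j$ part of the Hochschild complex of $\mathbb Z_p[x]/x^p$ over $\mathbb Z_p$, with $|x|=0$.

The usual periodic complex for this algebra has differentials alternately $0$ and $px^{p-1}$. It gives two cases.

- If $p\mid j$, then $C(j)$ has a single homology group, $\mathbb Z/p$. The circle action is then trivial and $p$ is null on $C(j)$.
- If $p\nmid j$, the homology is $\mathbb Z_p$ in two consecutive degrees. The Cartan homotopy formula for the Euler derivation [Lo, §4.1] reads $B\iota+\iota B=j$, so Connes' operator $B$ is an isomorphism between them. Hence $C(j)$ is a shift of $\mathbb T_+\wedge\mathbb Z_p$, and $E\otimes_{\mathbb Z_p}C(j)$ is induced from a shift of the underlying spectrum of $E$. On that $\mathbb F_p$-module, $p$ is null.

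**(c) Fixed points.** By [NS, Corollary II.4.7], which applies by boundedness below, $X(w)^{C_{p^{r-1}}}$ is an iterated pullback. It is thus the fibre of a single map between finite products. Each factor is obtained from some $X(w/p^k)$ by homotopy fixed points and Tate constructions. For $w>0$, part (b) shows that $p$ is null on both products, so $p^2$ kills the homotopy groups of the fibre.

Genuine fixed points commute with wedges, and $TR^r(\mathbb F_p)$ is connective. So $p^2$ kills $\pi_qTR^r(Z)$ for all $q<0$. The Milnor sequence then shows that $p^4$ kills $\pi_{-2}TR(Z)$. ∎
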